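\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1.9cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}
\def\cH{\mathcal H}\def\cc{\mathfrak c}
\def\TV{\mathrm{TV}}\def\var{\mathrm{var}}\def\cov{\mathrm{cov}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf LEVEL CROSSINGS AND $p$-TH VARIATION\\ OF ROUGH GAUSSIAN PATHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-th variation of a path can be computed along a uniform grid in time or along the Lebesgue partitions generated by a uniform grid in space. For Brownian motion the two limits agree. Das, \L ochowski, Matsuda, and Perkowski conjectured that they differ for fractional Brownian motion with any Hurst parameter $H\neq1/2$. We prove this conjecture: the Lebesgue variation is strictly larger for $H<1/2$ and strictly smaller for $H>1/2$. The proof rests on a comparison principle for arbitrary continuous Gaussian processes, by which the expected truncated variation increases with the variances of the increments. We also prove L\'evy's crossing theorem for local time, almost surely and uniformly in the level, for every $H\in(0,1)$. The results extend to fractional Wiener--Weierstra\ss\ bridges whose roughness is governed by the Hurst parameter.
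\end{abstract}

\noindent{\it Keywords:} Fractional Brownian motion, fractional Wiener--Weierstra\ss\ bridge, $p$-th variation, Lebesgue partition, truncated variation, Gaussian comparison inequality, local time\medskip

\noindent{\it MSC 2020:} 60G22, 60G15, 60G17, 60E15, 60J55

\section{Introduction}

For $p\ge1$, a continuous function $f:[0,1]\to\bR$, and a partition $0=t_0<t_1<\cdots$, consider
\begin{equation}\label{sum}
\sum_{k:\,t_{k+1}\le t}|f(t_{k+1})-f(t_k)|^p,\qquad 0\le t\le1.
\end{equation}
The limit of these sums along a sequence of partitions is the $p$-th variation of $f$. It is the basic input of F\"ollmer's pathwise It\^o calculus \cite{Foellmer} and of its extension to rougher paths by Cont and Perkowski \cite{CP}, and it underlies the roughness exponent of \cite{HS}. Partitions tailored to the path can produce essentially any limit, even for Brownian motion \cite{DOS}. The relevant question is therefore whether the natural choices agree. There are two such choices. One can cut the time axis into equal pieces, as the $b$-adic partitions do. Or one can cut the space axis into equal pieces and record the times at which $f$ reaches a new grid point. This gives the Lebesgue partitions, which do not depend on how the path is parametrized. For Brownian motion and $p=2$, both choices give the limit $t$. For Lebesgue partitions, this is a consequence of L\'evy's crossing theorem for local time, in the uniform version of Chacon, Le Jan, Perkins, and Taylor \cite{CLPT}.

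Outside the class of semimartingales, most computations use time grids. In particular, Schied and Zhang \cite{SZ1,SZ3} determined the $b$-adic variation of the fractional Wiener--Weierstra\ss\ bridges, which are Gaussian processes with nonstationary increments and, typically, fractal covariance. One would like to know whether such limits describe the path itself or the clock with which it is sampled. This is a problem already for fractional Brownian motion. Motivated by a conjecture in \cite{CP}, Das, \L ochowski, Matsuda, and Perkowski \cite{DLMP} proved that its $(1/H)$-th variation along Lebesgue partitions equals $\cc_Ht$, where $\cc_H$ is a constant obtained from a superadditivity argument. For $H<1/2$, they also recovered the local time from the number of crossings. On the basis of simulations, they conjectured that $\cc_H$ differs from the corresponding constant for time grids whenever $H\ne1/2$. The difficulty is that $\cc_H$ involves the successive exit times of a non-Markovian process, and no formula for it is known.

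The main purpose of this paper is to prove that conjecture for all $H\neq 1/2$ and to determine the sign of the difference (Theorem \ref{main}). Our tool is a comparison principle for the number of crossings of a Gaussian process, integrated over all levels (Theorem \ref{comparison}). It allows us to replace fractional Brownian motion by an Ornstein--Uhlenbeck process if $H<1/2$ and by a Brownian motion with random drift if $H>1/2$. For these processes, crossings can be counted.

We then prove the crossing theorem for all $H\in(0,1)$ and for a class of Gaussian processes whose increments need not be stationary (Theorem \ref{crossing}). It follows that, for a fractional Wiener--Weierstra\ss\ bridge in the regime governed by $H$, the two variations agree exactly when $H=1/2$. The argument also yields the strong local nondeterminism of these bridges, which was conjectured in \cite{SZ2}.

Section \ref{results} states the results and Section \ref{proofs} proves them. The deterministic facts that we need about crossings are listed in Appendix \ref{app}.

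\section{Statement of main results}\label{results}

Throughout, $W$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$ and $\var(W(1))=1$, the random variable $\xi$ is standard normal, and
$$p:=\frac1H,\qquad m_H:=\bE[|\xi|^p]=\frac{2^{p/2}\,\Gamma(\frac{p+1}2)}{\sqrt\pi}.$$
Fix $b\in\{2,3,\dots\}$. We write $\<f\>^{(p)}_t$ for the limit of \eqref{sum} along the $b$-adic partitions $t_k=kb^{-n}$ as $n\uparrow\infty$. We write $[f]^{(p)}_t$ for its limit as $\eps\downarrow0$ along the Lebesgue partitions
$$t_0=0,\qquad t_{k+1}=\inf\big\{t>t_k: f(t)\in\eps\bZ\setminus\{f(t_k)\}\big\}.$$
It is classical that $\<W\>^{(p)}_t=m_Ht$ almost surely; see \cite[Section 2]{SZ1} for references.

\begin{definition}
Let $f$ be continuous on a compact interval $I$, and let $a\in\bR$ and $\eps>0$. A \emph{crossing} of $[a,a+\eps]$ is an interval $[s,t]\subset I$ such that $\{f(s),f(t)\}=\{a,a+\eps\}$ and $a<f<a+\eps$ on $(s,t)$. The number of crossings is denoted by $N^{a,\eps}(f,I)$. The \emph{truncated variation} of $f$ is
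$$\TV^\eps(f,I):=\sup\sum_k\big(|f(t_{k+1})-f(t_k)|-\eps\big)^+,$$
where the supremum is over all finite partitions of $I$.
\end{definition}

The two notions are linked by the identity $\TV^\eps(f,I)=\int N^{a,\eps}(f,I)\,da$; see Proposition \ref{known}. Put $e(T):=\bE[\TV^1(W,[0,T])]$. Since the H\"older norms of $W$ of order less than $H$ have all moments, Lemma \ref{elementary} shows that $e$ is finite and superadditive and that $e+1$ is subadditive. Hence
\begin{equation}\label{cH}
\cc_H:=\lim_{T\uparrow\infty}\frac1T\,\bE\big[\TV^1(W,[0,T])\big]
\end{equation}
exists in $(0,\infty)$. This is the constant of \cite{DLMP}. As shown there, and as we will recover from Theorem \ref{crossing},
$$[W]^{(p)}_t=\cc_H\,t\qquad\text{$\bP$-a.s.}$$
For Brownian motion, $\cc_{1/2}=m_{1/2}=1$. Our main result states that there is no other case of equality.

\begin{theorem}\label{main}
The $b$-adic variation and the Lebesgue variation of $W$ coincide if and only if $H=1/2$. More precisely:
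\begin{enumerate}[\rm(a)]
\item For $H<1/2$, we have $\cc_H>m_H$. Moreover, $\cc_H\ge3^{p/2-1}$, and $\cc_H\ge\frac25\,p^{-1/2}\,2^{p/2}\,m_H$ if $H\le1/4$.
\item For $H>1/2$, we have $\cc_H<m_H$. Moreover, $\cc_H\le 3^{p/2-1}\cdot2H(2-2H)^{p-1}$, and $\cc_H<\sqrt{2/\pi}$ if $H\ge3/4$.
\end{enumerate}
\end{theorem}

In particular, the ratio of the two variations grows at least exponentially in $1/H$ as $H\downarrow0$.

\begin{remark}
Suppose that $p$ is an even integer and $F\in C^p(\bR)$. The change of variable formula in \cite{CP} writes $F(W(t))-F(0)$ as the sum of a pathwise integral and the integral of $F^{(p)}(W)/p!$ against the $p$-th variation. The pathwise integrals along $b$-adic and along Lebesgue partitions therefore differ by
$$\frac{\cc_H-m_H}{p!}\int_0^tF^{(p)}(W(s))\,ds.$$
By Theorem \ref{main}, the two partition schemes define different integrals for every even $p\ge4$.
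\end{remark}

The key to Theorem \ref{main} is the following inequality of Sudakov--Fernique type. It requires neither stationarity nor any regularity of the covariance.

\begin{theorem}\label{comparison}
Let $X$ and $Y$ be continuous Gaussian processes on a compact interval $I$ with the same mean function. Suppose that
$$\var\big(X(t)-X(s)\big)\le\var\big(Y(t)-Y(s)\big)\qquad\text{for all $s,t\in I$.}$$
Then $\bE[\TV^\eps(X,I)]\le\bE[\TV^\eps(Y,I)]$ for every $\eps>0$.
\end{theorem}

\begin{remark}
Although $\TV^\eps(X,I)$ is a supremum of Gaussian variables, the Sudakov--Fernique inequality does not apply to it directly, because the hypothesis does not order the variances of signed sums of increments. In fact, the theorem becomes false if $(|x|-\eps)^+$ is replaced by $|x|^p$ in the definition of $\TV^\eps$. By Assouad's theorem \cite{Assouad}, there is a curve $\gamma$ in some $\bR^d$ with $|t-s|^H\le|\gamma(t)-\gamma(s)|\le L|t-s|^H$. Its inner product with a standard Gaussian vector has larger increment variances than $W$, and its Wiener--Young $p$-variation has finite expectation. That of $W$ is almost surely infinite \cite[Chapter 12]{DN}.
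\end{remark}

We next pass from all levels to a single level. For a centered continuous Gaussian process $X$ on $[0,1]$, the Cameron--Martin space $\cH$ consists of the functions $g(t)=\bE[ZX(t)]$ with $Z\in L^2(\bP)$, and $\|g\|_\cH$ is the least possible value of $\|Z\|_2$. We write $\|g\|_{q,I}^q$ for the supremum of $\sum_k|g(t_{k+1})-g(t_k)|^q$ over the partitions of $I$, and $\|g\|_*^2:=\int|\widehat g(\lambda)|^2|\lambda|^{2H+1}\,d\lambda$.

\begin{definition}\label{regular}
We call $X$ \emph{$H$-regular with scale $v>0$} if there are $L>0$ and $q\in[1,p)$ such that the following conditions hold.
\begin{enumerate}[(R1)]
\item For every $\delta>0$ there is a finite set $F$ such that, on each compact interval $I\subset[0,1]\setminus F$, the ratio $\|X(t)-X(s)\|_2/|t-s|^H$ lies in $[v-\delta,v+\delta]$ whenever $|t-s|>0$ is sufficiently small.
\item Every $g\in C_c^\infty(0,1)$ belongs to $\cH$, and $\|g\|_\cH\le L\|g\|_*$.
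\item We have $\|g\|_{q,I}\le L|I|^H\|g\|_\cH$ for all $g\in\cH$ and all intervals $I\subset[0,1]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{crossing}
Let $X$ be $H$-regular with scale $v$. Then $X$ has $\bP$-a.s.~a jointly continuous occupation density $\Lambda(a,t)$, and
\begin{equation}\label{levy}
\lim_{\eps\downarrow0}\ \sup_{a\in\bR,\ t\in[0,1]}\Big|\eps^{p-1}N^{a,\eps}(X,[0,t])-\cc_Hv^p\Lambda(a,t)\Big|=0.
\end{equation}
Moreover, $\bP$-a.s., $[X]^{(p)}_t=\cc_Hv^p\,t$ for all $t\in[0,1]$.
\end{theorem}

For $X=W$, the continuity of $\Lambda$ goes back to Berman \cite{Berman}, and the crossing theorem for $H<1/2$ is proved in \cite{DLMP} by stochastic sewing. To our knowledge, \eqref{levy} is new for $H>1/2$. Our proof does not rely on \cite{DLMP}. It uses no filtration, which makes it applicable to the following processes from \cite{SZ1}.

Let $\kappa:[0,1]\to[0,1]$ be H\"older continuous of some order $\tau\in(H,1]$, with $\kappa(0)=0$ and $\kappa(1)=1$, and put $B(t):=W(t)-\kappa(t)W(1)$. For $\alpha\in(0,1)$, the \emph{fractional Wiener--Weierstra\ss\ bridge} is
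\begin{equation}\label{WW}
X(t):=\sum_{n=0}^\infty\alpha^nB(\{b^nt\}),\qquad0\le t\le1,
\end{equation}
where $\{\cdot\}$ is the fractional part. Let $K:=1\wedge(-\log_b\alpha)$.

\begin{proposition}\label{examples}
Fractional Brownian motion is $H$-regular with scale $1$. The process \eqref{WW} satisfies {\rm(R2)} for all parameters. If $H<K$, it is $H$-regular with scale $(1-\alpha^2b^{2H})^{-1/2}$.
\end{proposition}

\begin{corollary}\label{cor}
Let $X$ be the fractional Wiener--Weierstra\ss\ bridge.
\begin{enumerate}[\rm(a)]
\item If $H<K$, then $\bP$-a.s.~for all $t\in[0,1]$,
$$[X]^{(p)}_t=\frac{\cc_H\,t}{(1-\alpha^2b^{2H})^{p/2}}=\frac{\cc_H}{m_H}\,\<X\>^{(p)}_t.$$
The two variations agree if and only if $H=1/2$.
\item For all parameters there is $c>0$ such that, for all $n$ and all $t,t_1,\dots,t_n\in[0,1]$,
$$\var\big(X(t)\,\big|\,X(t_1),\dots,X(t_n)\big)\ge c\min\big\{t,1-t,|t-t_1|,\dots,|t-t_n|\big\}^{2H}.$$
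\end{enumerate}
\end{corollary}

The bridge is never a semimartingale \cite[Theorem 2.5]{SZ1}, so part (a) shows that agreement of the two variations does not require the semimartingale property. Part (b) is the strong local nondeterminism conjectured for $H<K$ in \cite[Section 2]{SZ2}. The endpoints have to appear in the minimum because $X(0)=X(1)=0$.

\paragraph{Outlook and some open questions.}
\begin{enumerate}[1.]
\item We have bounded $\cc_H$ but not computed it. Is $\cc_H/m_H$ strictly decreasing in $H$, and what is its exact exponential growth rate as $H\downarrow0$?
\item Corollary \ref{cor} (a) does not cover $H\ge K$. For $H>K$, the discrete scaling in \eqref{WW} suggests that the Lebesgue sums of order $1/K$ are asymptotically periodic in $\log\eps$. Can they converge?
\end{enumerate}

\section{Proofs}\label{proofs}

We denote the standard normal density and distribution function by $\varphi$ and $\Phi$.

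\subsection{Proof of Theorem \ref{comparison}}

For $x\in\bR^n$, let
$$G(x):=\min\Big\{\sum_{i=1}^{n-1}|y_{i+1}-y_i|:\ y\in\bR^n,\ \max_i|y_i-x_i|\le\eps/2\Big\}.$$
This function is Lipschitz continuous, and it does not change if the same constant is added to all coordinates. The main point is that $G$ is submodular:
\begin{equation}\label{submodular}
G(x\vee x')+G(x\wedge x')\le G(x)+G(x'),
\end{equation}
where $\vee$ and $\wedge$ act coordinatewise. Indeed, if $y$ and $y'$ are minimizers for $x$ and $x'$, then $y\vee y'$ and $y\wedge y'$ satisfy the constraints for $x\vee x'$ and $x\wedge x'$. Thus \eqref{submodular} follows by summing the elementary inequality
$$|s\vee s'-t\vee t'|+|s\wedge s'-t\wedge t'|\le|s-t|+|s'-t'|.$$

Let $G_\delta$ be the convolution of $G$ with a centered Gaussian density of covariance $\delta\,\mathrm{Id}$. It has bounded first and second derivatives, inherits the two properties above, and converges uniformly to $G$ as $\delta\downarrow0$. Applying \eqref{submodular} to $x+he_i$ and $x+he_j$, and differentiating the invariance under constants, we obtain
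\begin{equation}\label{hessian}
\partial_i\partial_jG_\delta\le0\quad\text{for $i\ne j$},\qquad \sum_j\partial_i\partial_jG_\delta=0\quad\text{for all $i$}.
\end{equation}

Now we use the interpolation from the proofs of the classical Gaussian comparison inequalities \cite{Fernique,Kahane}. Sample $X$ and $Y$ at $n$ points of $I$. Write the resulting vectors as $\mu+U$ and $\mu+V$, where $U$ and $V$ are centered and may be taken independent. Let $\Gamma$ be the covariance matrix of $V$ minus that of $U$. By hypothesis, $d_{ij}:=\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}\ge0$. With $Z_u:=\mu+\sqrt{1-u}\,U+\sqrt u\,V$, Gaussian integration by parts and \eqref{hessian} give
$$\frac d{du}\bE[G_\delta(Z_u)]=\frac12\sum_{i,j}\Gamma_{ij}\,\bE[\partial_i\partial_jG_\delta(Z_u)]=-\frac14\sum_{i\ne j}d_{ij}\,\bE[\partial_i\partial_jG_\delta(Z_u)]\ge0.$$
Integrating over $u\in(0,1)$ and letting $\delta\downarrow0$ yields $\bE[G(\mu+U)]\le\bE[G(\mu+V)]$.

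Finally, for $f\in C(I)$ let $G^{(k)}(f)$ be the value of $G$ on the sample of $f$ along the $k$-th dyadic partition of $I$. It increases with $k$. The linear interpolation of a minimizer is uniformly within $\eps/2+\omega_k$ of $f$, where $\omega_k\to0$. Hence Proposition \ref{known} gives
$$\TV^{\eps+2\omega_k}(f,I)\le G^{(k)}(f)\le\TV^\eps(f,I).$$
As a supremum of continuous nonincreasing functions of $\eps$, the truncated variation is right-continuous in $\eps$. So $G^{(k)}(f)\uparrow\TV^\eps(f,I)$, and monotone convergence completes the proof.\qed

\subsection{Proof of Theorem \ref{main} (a)}

Here $p>2$. Define
$$\Omega_p:=\inf_{x>0}\frac{x}{(1-e^{-x})^{p/2}},\qquad D(y):=\int_0^ye^{s^2/2}\,ds.$$

\begin{lemma}\label{OU}
For every $y>0$,
\begin{equation}\label{OU eq}
\cc_H\ge\frac{\Omega_p\,y^{p-1}}{D(y)}\qquad\text{and}\qquad\cc_H\ge\frac{\Omega_p\,y^{p-1}}{\sqrt\pi}\int_{y/\sqrt2}^\infty\frac{ds}{D(s)}.
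\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the stationary Ornstein--Uhlenbeck process with covariance $e^{-|t-s|}$. Its generator is $f\mapsto(\varphi f')'/\varphi$. For $a<a'$, the mean passage time from $a$ to $a'$ is thus $\int_a^{a'}\Phi/\varphi$, and the mean passage time back is $\int_a^{a'}(1-\Phi)/\varphi$. Each round trip contains two crossings. The strong Markov property and the law of large numbers give $N^{a,u}(Z,[0,T])/T\to2/\int_a^{a+u}(1/\varphi)$ almost surely, for each $a\in\bR$ and $u>0$. By Proposition \ref{known} and Fatou's lemma,
$$\liminf_{T\uparrow\infty}\frac1T\bE\big[\TV^u(Z,[0,T])\big]\ge2Q(u),\qquad Q(u):=\int_\bR\Big(\int_{z-u/2}^{z+u/2}\frac{ds}{\varphi(s)}\Big)^{-1}dz.$$

Take $u:=\sqrt2\,y$, $\lambda:=\Omega_py^p$, and $X(t):=Z(\lambda t)/u$. By the definition of $\Omega_p$, for $h>0$,
$$\var\big(X(t+h)-X(t)\big)=y^{-2}(1-e^{-\lambda h})\le y^{-2}(\lambda h/\Omega_p)^{2/p}=h^{2H}.$$
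Since $\TV^1(X,[0,T])=u^{-1}\TV^u(Z,[0,\lambda T])$, Theorem \ref{comparison} yields
$$\cc_H\ge\frac{2\lambda}uQ(u)=\sqrt2\,\Omega_p\,y^{p-1}Q(u).$$
It remains to bound $Q(u)$. Since $\varphi(z)/\varphi(z+s)=e^{zs+s^2/2}$, Jensen's inequality gives
$$Q(u)=\bE\Big[\Big(\int_{-u/2}^{u/2}e^{\xi s+s^2/2}\,ds\Big)^{-1}\Big]\ge\Big(\int_{-u/2}^{u/2}e^{s^2}\,ds\Big)^{-1}=\frac1{\sqrt2\,D(y)}.$$
This proves the first inequality. The inner integral in the definition of $Q$ is at most $2\sqrt{2\pi}\,D(|z|+u/2)$. Hence $Q(u)\ge(2\pi)^{-1/2}\int_{u/2}^\infty ds/D(s)$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(a)}]
The inequality $1-e^{-x}\le x/(1+x/2)$ gives
\begin{equation}\label{Omega}
\Omega_p\ge\inf_{x>0}x^{1-p/2}(1+x/2)^{p/2}=(p-2)^{1-p/2}(p/2)^{p/2},
\end{equation}
where the infimum is attained at $x=p-2$. Since $3^k\le k!\,(2k+1)$ for all $k\ge0$, we also have
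$$\frac{D(y)}y=\sum_{k=0}^\infty\frac{y^{2k}}{2^kk!\,(2k+1)}\le\frac1{1-y^2/6}\qquad\text{for $y^2<6$.}$$
Choosing $y^2=6(p-2)/p$ in the first inequality of \eqref{OU eq}, we obtain
$$\cc_H\ge(p-2)^{1-p/2}\Big(\frac p2\Big)^{p/2}\Big(\frac{6(p-2)}p\Big)^{p/2-1}\,\frac2p=3^{p/2-1}.$$
The function $p\mapsto\bE[|\xi|^p]$ is strictly log-convex and takes the values $1$ and $3$ at $p=2$ and $p=4$. Thus $m_H<3^{p/2-1}\le\cc_H$ for $2<p<4$.

Now let $p\ge4$. Then $\Omega_p\ge\Omega_4\ge2$ by \eqref{Omega}. With $x=y^2/2$, we have $yD(y)=\sum_{j\ge1}\frac{2j}{2j-1}\frac{x^j}{j!}$. Comparing coefficients gives
$$\frac75e^x-yD(y)\ge\frac75-\frac35x+\frac{x^3}{30}\ge\frac{7-2\sqrt6}5>0.$$
Hence $1/D(y)\ge\frac57ye^{-y^2/2}$. We insert this into \eqref{OU eq}, with $y^2=p$ in the first inequality and $y^2=2p$ in the second, and find
\begin{equation}\label{large p}
\cc_H\ge\frac{10}7\Big(\frac pe\Big)^{p/2}\qquad\text{and}\qquad\cc_H\ge\frac{10}7\,\frac{2^{p/2}}{\sqrt{2\pi p}}\Big(\frac pe\Big)^{p/2}.
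\end{equation}
On the other hand, $\Gamma(x+\frac12)<\sqrt{2\pi}\,(x/e)^x$ for $x>0$. Indeed, the quotient of the two sides tends to $1$ by Stirling's formula, and it is increasing because $(\log\Gamma)'(x+\frac12)>\log x$. It follows that $m_H<\sqrt2\,(p/e)^{p/2}$. Since $10/7>\sqrt2$ and $5/(7\sqrt\pi)>2/5$, the remaining assertions follow from \eqref{large p}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (b)}

The rate in the next lemma is known from \cite{LM}. We include the short proof of the bound that we need.

\begin{lemma}\label{drift}
Let $Y$ be a Brownian motion with variance parameter $\theta>0$ and drift $\mu\ne0$. Then $\bE[\TV^1(Y,[0,T])]\le T\mu\coth(\mu/\theta)$.
\end{lemma}

\begin{proof}
Let $R=R(0)+Y+A^--A^+$ be the Skorokhod reflection of $Y$ in $[-\frac12,\frac12]$, where $A^\pm$ increases only when $R=\pm\frac12$. Start $R$ in its invariant law, independently of $Y$, so that $\bE[A^\pm(T)]=k^\pm T$ for constants $k^\pm$. Stationarity gives $k^+-k^-=\mu$, and It\^o's formula for $e^{-2\mu R/\theta}$ gives $k^+=e^{2\mu/\theta}k^-$. Hence $k^++k^-=\mu\coth(\mu/\theta)$. The path $Y-R$ stays within $1/2$ of $Y$ and has total variation at most $A^+(T)+A^-(T)$. Now apply Proposition \ref{known}.
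\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(b)}]
Let $\beta:=2H-1\in(0,1)$. For $r>0$, put $\theta:=(1-\beta)r^\beta$ and $V:=\beta r^{\beta-1}$. The concave function $h^\beta$ lies below its tangent at $r$, and so
$$h^{2H}\le\theta h+Vh^2\qquad\text{for all $h\ge0$.}$$
The right-hand side is the increment variance of a Brownian motion with variance parameter $\theta$ and independent random drift $\mu=\sqrt V\xi$. This is a centered Gaussian process. Theorem \ref{comparison} and Lemma \ref{drift}, applied conditionally on $\mu$, yield
\begin{equation}\label{upper}
\cc_H\le\bE\big[\mu\coth(\mu/\theta)\big].
\end{equation}

We first use $x\coth x\le1+x^2/3$ and choose $r$ such that $3(1-\beta)^2r^{1+\beta}=1$. This gives
$$\cc_H\le\theta+\frac V{3\theta}=(1-\beta^2)r^\beta=3^{p/2-1}\,\frac{2^p(p-1)^{p-1}}{p^p}=:U(p),$$
which is the first bound stated in (b). For $1<p\le2$, the second derivative of $\Delta(p):=\log\bE[|\xi|^p]-\log U(p)$ satisfies
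$$\Delta''(p)=\frac14(\log\Gamma)''\Big(\frac{p+1}2\Big)-\frac1{p(p-1)}\le\frac{\pi^2}{24}-\frac12<0.$$
Moreover, $\Delta(2)=0$. Using $\Gamma(7/6)=0.9277\ldots$, we also have
$$U(4/3)=\tfrac32\cdot6^{-1/3}<0.826<0.830<\frac{2^{2/3}\,\Gamma(7/6)}{\sqrt\pi}=\bE[|\xi|^{4/3}].$$
By concavity, $\Delta>0$ on $[4/3,2)$. This proves $\cc_H<m_H$ for $1/2<H\le3/4$.

Now let $H\ge3/4$, so that $\beta\ge1/2$, and take $r=1$. The density of $|\mu|$ is at most $\sqrt{2/(\pi\beta)}$, and $\int_0^\infty x(\coth x-1)\,dx=\pi^2/12$. Hence \eqref{upper} gives
$$\cc_H\le\sqrt{\frac2\pi}\Big(\sqrt\beta+\frac{\pi^2(1-\beta)^2}{12\sqrt\beta}\Big)=\sqrt{\frac2\pi}\Big(\sqrt\beta+\big(1-\sqrt\beta\big)\,\frac{\pi^2}{12}(1-\beta)\big(1+\beta^{-1/2}\big)\Big).$$
The factor $\frac{\pi^2}{12}(1-\beta)(1+\beta^{-1/2})$ decreases in $\beta$, and at $\beta=1/2$ it equals $\pi^2(1+\sqrt2)/24<1$. Thus $\cc_H<\sqrt{2/\pi}=\bE[|\xi|]$. Finally, the convex function $p\mapsto\log\bE[|\xi|^p]$ has derivative $(\log2+\Gamma'(1))/2>0$ at $p=1$. Therefore $\bE[|\xi|]<m_H$, and the proof is complete.
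\end{proof}

\subsection{Proof of Theorem \ref{crossing}}

We first show that the truncated variation is close to its expected value on each short interval. This controls the number of crossings after integration over the level. We then use (R2) to shift longer pieces of the path by independent Gaussian amounts, which turns this integrated information into information about a single level.

From now on, $L$ denotes a constant that does not depend on $\eps$ and may change from line to line. An event holds \emph{with overwhelming probability} if its complement has probability $O(\eps^M)$ for every $M$, uniformly in the intervals and levels involved. We put
$$\eta:=\frac{p-1}{5(p+1)}.$$
Condition (R3) implies that
\begin{equation}\label{global}
\|X(t)-X(s)\|_2\le L|t-s|^H\qquad\text{for all $s,t\in[0,1]$.}
\end{equation}

\subsubsection{A concentration bound}

\begin{lemma}\label{LLN}
Fix $\delta>0$ and $0\le v_1\le v_2$. Let $J\subset[0,1]$ be an interval with $|J|\ge\eps^{p-\eta}/2$ on which $v_1|t-s|^H\le\|X(t)-X(s)\|_2\le v_2|t-s|^H$. Then, with overwhelming probability,
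$$(\cc_Hv_1^p-\delta)|J|\le\eps^{p-1}\TV^\eps(X,J)\le(\cc_Hv_2^p+\delta)|J|.$$
\end{lemma}

\begin{proof}
Let $T:=|J|\eps^{-p}\ge\eps^{-\eta}/2$ and $S_\lambda(f):=\TV^{\lambda\eps}(f,J)/(\eps T)$ for $\lambda>0$. We compare $X$ with $v_1W$ and $v_2W$ by Theorem \ref{comparison}. Self-similarity and \eqref{cH} then give, for fixed $\lambda$,
\begin{equation}\label{means}
\cc_Hv_1^p\lambda^{1-p}-o(1)\le\bE[S_\lambda(X)]\le\cc_Hv_2^p\lambda^{1-p}+o(1).
\end{equation}
Fix $\lambda<\lambda'$. By Lemma \ref{elementary} (c) and (R3),
$$S_{\lambda'}(f+g)\le S_\lambda(f)+L\|g\|_\cH^q\,T^{qH-1}\qquad\text{for $f\in C[0,1]$ and $g\in\cH$.}$$
Borell's inequality \cite{Borell} states that, if $\bP(X\in A)\ge\Phi(-r)$ and $r,u\ge0$, then $X\in A+\{g:\|g\|_\cH\le r+u\}$ with inner probability at least $\Phi(u)$. Consequently,
\begin{equation}\label{borell}
\bP\big(S_\lambda(X)\le m\big)\ge\Phi(-r)\quad\Longrightarrow\quad\bP\big(S_{\lambda'}(X)>m+L(r+u)^qT^{qH-1}\big)\le\Phi(-u).
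\end{equation}
We take $r:=T^{(1-qH)/(2q)}$. Since $qH<1$, we have $r^qT^{qH-1}\to0$ and $\Phi(-r)=O(\eps^M)$ for every $M$.

For the upper bound, choose $\lambda<1$ and $m$ with $\cc_Hv_2^p\lambda^{1-p}<m<\cc_Hv_2^p+\delta$. By \eqref{means} and Markov's inequality, $\bP(S_\lambda(X)\le m)$ is bounded away from zero for small $\eps$. Now apply \eqref{borell} with $\lambda'=1$ and $u=r$.

For the lower bound, let $m:=\cc_Hv_1^p-\delta$ and choose $\lambda'>1$ with $\cc_Hv_1^p(\lambda')^{1-p}>m$. If $\bP(S_1(X)\le m)\ge\Phi(-r)$, then integrating the tail bound \eqref{borell} gives $\bE[S_{\lambda'}(X)]\le m+o(1)$. For small $\eps$, this contradicts \eqref{means}. Hence $\bP(S_1(X)\le m)<\Phi(-r)$.
\end{proof}

\subsubsection{From all levels to a single level}

Let $h$ and $w$ be the largest powers of $2$ with $h\le\eps^{p-\eta}$ and $w\le\eps^{p(1-5\eta)}$. We divide $[0,1]$ into \emph{cells} $J$ of length $h$ and into \emph{blocks} $I_k=[kw,(k+1)w]$. Each block is a union of cells. The choice of $\eta$ ensures that
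\begin{equation}\label{scales}
h/\eps\le w/\eps\le\eps^{5\eta}.
\end{equation}
A family of Borel functionals $A_J:C(J)\to[0,Lh/\eps]$, indexed by the cells, is called \emph{admissible} if $A_J(f)=0$ whenever $\sup_J|f|>2\eps^{1-\eta}$. The \emph{mass} of $A_J$ is $\bar A_J(f):=\int_\bR A_J(f-y)\,dy$.

\begin{lemma}\label{shift}
Let $(A_J)$ and $(A'_J)$ be admissible, with $\bar A_J\le\bar A'_J$ on $C(J)$ for every cell $J$. For each $a\in\bR$, with overwhelming probability,
$$\sum_JA_J(X-a)\le(1+\eps^\eta)\sum_JA'_J(X-a)+\eps^\eta.$$
The bound on the probability depends on the two families only through the constant $L$.
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(-\frac12,\frac32)$ with $\psi=1$ on $[0,1]$, and let $\psi_k(t):=\psi(t/w-k)$. Let $k$ range over the integers of one fixed parity in $[1,w^{-1}-2]$. The functions $\psi_k$ then have disjoint supports in $(0,1)$. By scaling, Plancherel's theorem, and $|\lambda|^{2H+1}\le1+\lambda^4$,
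$$\Big\|\sum_kz_k\psi_k\Big\|_*^2\le Lw^{-2H}\sum_kz_k^2\qquad\text{for all real $z_k$.}$$
So (R2) provides a constant $c>0$ such that, with $\sigma:=cw^H$, we have $\|\sigma\sum z_k\psi_k\|_\cH\le1$ whenever $\sum z_k^2\le1$. Every $g$ in the unit ball of $\cH$ satisfies $|\sum_ic_ig(t_i)|\le\|\sum_ic_iX(t_i)\|_2$. Optimizing over $(z_k)$, we obtain
$$\sigma^2\sum_k\Big(\sum_ic_i\psi_k(t_i)\Big)^2\le\var\Big(\sum_ic_iX(t_i)\Big).$$
Thus $\cov(X(s),X(t))-\sigma^2\sum_k\psi_k(s)\psi_k(t)$ is the covariance of a centered Gaussian process $\widetilde X$, which has a continuous version by \eqref{global}. The assertion concerns only the law of $X$, so we may assume that
$$X=\widetilde X+\sigma\sum_k\xi_k\psi_k,$$
where the $\xi_k$ are independent standard normal variables that are independent of $\widetilde X$. In particular, $X=\widetilde X+\sigma\xi_k$ on $I_k$.

Let $S$ and $S'$ be the sums of $A_J(X-a)$ and $A'_J(X-a)$ over the cells in these blocks. For such a cell,
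$$\bE[A_J(X-a)\,|\,\widetilde X]=\int A_J(\widetilde X-y)\,\frac1\sigma\varphi\Big(\frac{a-y}\sigma\Big)\,dy,$$
and likewise for $A'_J$. Both integrands vanish outside a common interval of length $4\eps^{1-\eta}\le L\sigma\eps^{4\eta}$. If this interval contains a point $y$ with $|a-y|\le\sigma\eps^{-\eta}$, then the Gaussian density varies on it by a factor of at most $1+L\eps^{3\eta}$, and we can use $\bar A_J\le\bar A'_J$. Otherwise, the conditional expectation is at most $Lh\eps^{-1}\Phi(-\eps^{-\eta})$. Summing over the cells gives, for small $\eps$,
\begin{equation}\label{cond}
\bE[S\,|\,\widetilde X]\le(1+L\eps^{3\eta})\,\bE[S'\,|\,\widetilde X]+\eps.
\end{equation}

Given $\widetilde X$, the contributions of the different blocks to $S$ are independent. By \eqref{scales}, they lie in $[0,M_0]$ with $M_0:=L\eps^{5\eta}$. The conditional variance of $S$ is therefore at most $M_0\bE[S|\widetilde X]$, and Bernstein's inequality gives
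$$\bP\Big(\big|S-\bE[S|\widetilde X]\big|>\eps^{2\eta}\big(1+\bE[S|\widetilde X]\big)\Big)\le2\exp\Big(-\frac{\eps^{4\eta}}{3M_0}\Big)\le2\exp(-\eps^{-\eta}/L).$$
The same holds for $S'$. Together with \eqref{cond}, this shows that $S\le(1+L\eps^{2\eta})S'+L\eps^{2\eta}$ with overwhelming probability. We add these estimates for the two parities. The first and the last block contribute at most $2M_0$.
\end{proof}

We will use Lemma \ref{shift} together with the following truncation. Suppose that its hypotheses hold only on Borel sets $\mathcal G_J\subset C(J)$ that are invariant under adding constants, and that $X|_J\in\mathcal G_J$ with overwhelming probability. Then the conclusion remains true, because we can multiply both $A_J$ and $A'_J$ by the indicator of $\mathcal G_J$. We always include in the definition of $\mathcal G_J$ that the oscillation on $J$ is at most $\eps^{1-\eta}$. This is permitted: there is $\gamma<H$ with $\gamma(p-\eta)>1-\eta$, and the $\gamma$-H\"older norm of $X$ has all moments by \eqref{global}. We may also restrict the sums to any given set of cells, by setting the other functionals equal to zero.

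\subsubsection{Convergence of the crossing numbers}

\emph{Step 1: the occupation density.} Let $\chi_\eps(x):=\eps^{-1}(1-|x|/\eps)^+$ and
$$O^\eps_J(f):=\int_J\chi_\eps(f(s))\,ds,\qquad\Lambda_\eps(a,t):=\int_0^t\chi_\eps(X(s)-a)\,ds.$$
After truncation, $(O^\eps_J)$ and $(O^{\eps/2}_J)$ are admissible and have the same mass, which equals $h$ on $\mathcal G_J$. We apply Lemma \ref{shift} in both directions, for all $a\in\eps^3\bZ$ with $|a|\le1/\eps$ and all intervals $[0,t]$ with $t\in h\bZ$. The functions $\Lambda_\eps$ and $\Lambda_{\eps/2}$ have Lipschitz constants at most $4\eps^{-2}$ in $a$ and $2/\eps$ in $t$, and they vanish for $|a|>1+\|X\|_\infty$. By \eqref{scales} and the Borel--Cantelli lemma, almost surely for all small $\eps=2^{-n}$,
$$\|\Lambda_{\eps/2}-\Lambda_\eps\|_\infty\le L\eps^\eta\big(1+\|\Lambda_\eps\|_\infty\big).$$
Since $\prod_n(1+L2^{-n\eta})<\infty$, the sequence $(\Lambda_{2^{-n}})$ is uniformly bounded, and hence uniformly Cauchy. Its limit $\Lambda$ is a continuous, compactly supported occupation density of $X$. It follows that $\Lambda_\eps(\cdot,t)=\chi_\eps*\Lambda(\cdot,t)$, and so $\Lambda_\eps\to\Lambda$ uniformly as $\eps\downarrow0$. We write $\Lambda(a,[s,t]):=\Lambda(a,t)-\Lambda(a,s)$.

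\medskip\noindent\emph{Step 2: crossings on a subinterval.} Let $I^*$ be a compact interval on which $\|X(t)-X(s)\|_2/|t-s|^H\in[v_1,v_2]$ for all small $|t-s|>0$. We claim that almost surely, as $\eps\downarrow0$,
\begin{equation}\label{sandwich}
\cc_Hv_1^p\Lambda(a,I)-o(1)\le\eps^{p-1}N^{a,\eps}(X,I)\le\cc_Hv_2^p\Lambda(a,I)+o(1),
\end{equation}
uniformly over $a\in\bR$ and intervals $I\subset I^*$. For a cell $J$ with right endpoint $t_J$, let
$$A^-_J(f):=\eps^{p-1}N^{0,\eps}(f,J),\qquad A^+_J(f):=A^-_J(f)+\eps^{p-1}\mathbf 1_{\{0<f(t_J)<\eps\}}.$$
By Lemma \ref{elementary} (a), if $I$ is a union of cells, then
$$\sum_{J\subset I}A^-_J(X-a)\le\eps^{p-1}N^{a,\eps}(X,I)\le\sum_{J\subset I}A^+_J(X-a).$$
Lemma \ref{LLN}, applied with $\eps/2$ and \eqref{global}, and Lemma \ref{elementary} (d) show that, with overwhelming probability,
\begin{equation}\label{cell}
\sup_aA^+_J(X-a)\le Lh/\eps\qquad\text{for all cells $J$.}
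\end{equation}
By Proposition \ref{known}, the masses of $A_J^-$ and $A_J^+$ are $\eps^{p-1}\TV^\eps(f,J)$ and $\eps^{p-1}\TV^\eps(f,J)+\eps^p$. Note that $\eps^p=o(h)$. Given $\delta>0$, Lemma \ref{LLN} thus shows that, with overwhelming probability, all cells $J\subset I^*$ satisfy
$$(\cc_Hv_1^p-\delta)^+\,h\le\bar A^-_J(X)\le\bar A^+_J(X)\le(\cc_Hv_2^p+\delta)\,h.$$
These conditions and \eqref{cell} are invariant under adding constants, so we include them in $\mathcal G_J$. Lemma \ref{shift} now compares $(A^+_J)$ with $((\cc_Hv_2^p+\delta)O^\eps_J)$, and $((\cc_Hv_1^p-\delta)^+O^\eps_J)$ with $(A^-_J)$.

We take $\eps=1/n$ and use a union bound, the Borel--Cantelli lemma, and Step 1. Since $\Lambda$ is bounded and $\delta$ is arbitrary, we obtain \eqref{sandwich} along $\eps=1/n$, uniformly over $a\in n^{-3}\bZ\cap[-n,n]$ and over the intervals $I\subset I^*$ that are unions of cells. The restriction $|a|\le n$ is immaterial because $X$ is bounded. For a general interval $I$, the at most two incomplete cells contribute $o(1)$ by \eqref{cell} and Lemma \ref{elementary} (a). Finally, let $a$ be arbitrary and $1/(n+1)<\eps\le1/n$ with $n\ge3$. Then $[a,a+\eps]$ contains one of the bands already treated at width $1/(n+2)$, and it is contained in one of those of width $1/(n-1)$. Lemma \ref{elementary} (b) and the uniform continuity of $\Lambda$ complete the proof of \eqref{sandwich}.

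\medskip\noindent\emph{Step 3: conclusion.} Given $\delta\in(0,v\wedge1)$, let $F$ be as in (R1). For $\rho>0$, the $\rho$-neighborhood of $F$ and its complement divide $[0,1]$ into at most $2\#F+1$ intervals. On the intervals of the complement, we use \eqref{sandwich} with $v_1=v-\delta$ and $v_2=v+\delta$. On the others, we use it with $v_1=0$ and $v_2=L$. By Lemma \ref{elementary} (a), the cuts change the number of crossings by at most $2\#F$. Hence the upper limit of the supremum in \eqref{levy} is at most
$$L\delta\|\Lambda\|_\infty+L\sum_{s\in F}\sup_a\Lambda\big(a,[s-\rho,s+\rho]\cap[0,1]\big),$$
with $L$ independent of $\delta$ and $\rho$. Letting first $\rho$ and then $\delta$ tend to zero along sequences proves \eqref{levy}.

Apart from possibly the first one, the steps of the Lebesgue partition have size $\eps$, and they end exactly when a crossing of some band $[k\eps,(k+1)\eps]$ ends. The sum \eqref{sum} for $X$ therefore equals
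$$\eps\sum_{k\in\bZ}\eps^{p-1}N^{k\eps,\eps}(X,[0,t])+O(\eps^p).$$
Only $O(1/\eps)$ terms are nonzero. By \eqref{levy}, this expression converges to $\cc_Hv^p\int\Lambda(a,t)\,da=\cc_Hv^pt$.\qed

\subsection{Other proofs}

\begin{proof}[Proof of Proposition \ref{examples}]
We begin with $W$, for which (R1) is trivial. For $g\in C_c^\infty(0,1)$, Fourier inversion and $g(0)=0$ give
$$\sum_jc_jg(t_j)=\frac1{2\pi}\int\widehat g(\lambda)\sum_jc_j(e^{i\lambda t_j}-1)\,d\lambda.$$
The spectral density of $W$ is a constant multiple of $|\lambda|^{-1-2H}$. So the Cauchy--Schwarz inequality bounds this expression by $L\|g\|_*\|\sum_jc_jW(t_j)\|_2$, and the Riesz representation theorem gives (R2).

Condition (R3) for $W$ is known \cite{FGGR}, and here is a short proof. Let $\|g\|_\cH\le1$, partition $I$ into intervals $I_j$, and write $\Delta_j$ for the increment over $I_j$. If $H\ge1/2$, the variables $\Delta_jW$ are nonnegatively correlated. Hence $\sum_j|\Delta_jg|\le\max_\pm\|\sum_j\pm\Delta_jW\|_2\le|I|^H$, and we can take $q=1$. If $H<1/2$, their covariance matrix has nonpositive off-diagonal entries and nonnegative row sums. Hence $\var(\sum_jz_j\Delta_jW)\le2\sum_jz_j^2|I_j|^{2H}$ for all real $z_j$, and so $\sum_j(\Delta_jg)^2|I_j|^{-2H}\le2$. H\"older's inequality gives $\|g\|_{q,I}\le\sqrt2|I|^H$ for $1/q=H+1/2$. In both cases the bound persists for all larger $q$.

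Now let $X$ be as in \eqref{WW}. Given $g\in C_c^\infty(0,1)$, the function
$$\phi(t):=g(t)-\alpha g(\{bt\})=g(t)-\alpha\sum_{j=0}^{b-1}g(bt-j)$$
belongs to $C_c^\infty(0,1)$ and satisfies $\|\phi\|_*\le L\|g\|_*$. By (R2) for $W$, there is $Z$ with $\|Z\|_2\le L\|g\|_*$ and $\bE[ZW(t)]=\phi(t)$ on $[0,1]$. Since $\phi(1)=0$, we also have $\bE[ZB(t)]=\phi(t)$. The series $\bE[ZX(t)]=\sum_n\alpha^n\phi(\{b^nt\})$ telescopes to $g(t)$, which proves (R2) for $X$.

Suppose from now on that $H<K$, and choose $q$ with $H<1/q<\min\{K,\tau,H+1/2\}$. An element of the unit ball of $\cH$ has the form $g=\sum_n\alpha^n\phi(\{b^n\,\cdot\,\})$, where $\phi(t)=\bE[ZB(t)]$ and $\|Z\|_2\le1$. By (R3) for $W$ and the H\"older continuity of $\kappa$, we have $\|\phi\|_{q,I}\le L|I|^H$ for $I\subset[0,1]$. The periodic function $\phi(\{\cdot\})$ vanishes at the integers. Cutting there shows that its $q$-variation seminorm on any interval of length $r$ is at most $L(r^H+r^{1/q})$. Since $\alpha\le b^{-K}$, we obtain (R3):
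$$\|g\|_{q,I}\le L\sum_{n=0}^\infty\alpha^n\big((b^n|I|)^H+(b^n|I|)^{1/q}\big)\le L|I|^H.$$

For (R1), note that $\|B(\{b^nt\})-B(\{b^ns\})\|_2\le L(b^n|t-s|)^H$. Thus, if $m$ is large, the terms with $n>m$ contribute at most $\delta|t-s|^H/3$ to $\|X(t)-X(s)\|_2$. We also take $m$ so large that $v_m:=(\sum_{n\le m}\alpha^{2n}b^{2nH})^{1/2}$ is within $\delta/3$ of $(1-\alpha^2b^{2H})^{-1/2}$. Let $F$ be the finite set of $t\in[0,1]$ for which two of the numbers $0,\{t\},\{bt\},\dots,\{b^mt\}$ coincide. Let $s<t$ be close points in a fixed compact interval disjoint from $F$. The intervals $[\{b^ns\},\{b^nt\}]$, $n\le m$, then have lengths $b^n(t-s)$ and mutual distances bounded away from zero. The increments of $W$ over two different ones have covariance $O(|t-s|^2)$, and the increments of $\kappa$ are $O(|t-s|^\tau)$. So the sum of the terms with $n\le m$ has $L^2$-norm $(v_m+o(1))|t-s|^H$, uniformly on the interval. This proves (R1).
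\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $H<K$, Theorem 2.3 of \cite{SZ1} states that $\<X\>^{(p)}_t=m_H(1-\alpha^2b^{2H})^{-p/2}\,t$ almost surely. Part (a) now follows from Proposition \ref{examples} and Theorems \ref{main} and \ref{crossing}.

For (b), let $r$ be the minimum in the statement; we may assume that $r>0$. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and let $g(s):=\psi((s-t)/r)$. Then $\|g\|_\cH\le Lr^{-H}$ by (R2). For all real $c_j$,
$$1=g(t)-\sum_jc_jg(t_j)\le Lr^{-H}\Big\|X(t)-\sum_jc_jX(t_j)\Big\|_2.$$
Minimizing over the $c_j$ gives the assertion.
\end{proof}

\appendix
\section{Crossings and truncated variation of continuous functions}\label{app}

Let $f$ and $g$ be continuous functions on a compact interval $I$. In the following proposition, the first identity is from \cite{LM} and the second is the generalized Banach indicatrix theorem of \cite{Loch}. The various conventions for counting crossings differ only if $a$ or $a+\eps$ is a local extreme value of $f$. This happens for at most countably many $a$.

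\begin{proposition}\label{known}
For $\eps>0$,
$$\TV^\eps(f,I)=\inf\big\{\|y\|_{1,I}:\ y:I\to\bR,\ \|y-f\|_\infty\le\eps/2\big\}=\int_\bR N^{a,\eps}(f,I)\,da.$$
\end{proposition}

\begin{lemma}\label{elementary}
Let $\eps,\delta>0$ and $q\ge1$.
\begin{enumerate}[\rm(a)]
\item If the points $t_1,\dots,t_{n-1}$ divide $I$ into intervals $J_1,\dots,J_n$, then
$$0\le N^{a,\eps}(f,I)-\sum_kN^{a,\eps}(f,J_k)\le\#\{k:a<f(t_k)<a+\eps\}$$
and $0\le\TV^\eps(f,I)-\sum_k\TV^\eps(f,J_k)\le(n-1)\eps$.
\item If $[a',a'+\delta]\subset[a,a+\eps]$, then $N^{a,\eps}(f,I)\le N^{a',\delta}(f,I)$.
\item We have $\TV^{\eps+\delta}(f+g,I)\le\TV^\eps(f,I)+\TV^\delta(g,I)$ and $\TV^\delta(g,I)\le\delta^{1-q}\|g\|_{q,I}^q$.
\item We have $N^{a,\eps}(f,I)\le2\eps^{-1}\TV^{\eps/2}(f,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct crossings of the same band have disjoint interiors. A crossing that lies in no $J_k$ contains some $t_k$ in its interior, and there $a<f(t_k)<a+\eps$. This proves the first part of (a), and the second follows by integrating over $a$. For (b), every crossing of the wider band contains a crossing of the narrower one. Part (c) follows from the inequalities $(|x+y|-\eps-\delta)^+\le(|x|-\eps)^++(|y|-\delta)^+$ and $(|y|-\delta)^+\le\delta^{1-q}|y|^q$. For (d), use the partition generated by the endpoints of all crossings. Each crossing contributes $\eps/2$.
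\end{proof}

\end{document}
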